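\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\Ci}{\mathcal C^\infty}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Leites regularity beyond tidy superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alldridge, Hilgert, and Wurzbacher proved that morphisms from a subspace of smooth affine superspace to a superdomain are given by coordinates, provided that the subspace is tidy, i.e.~has a closed ideal. We prove this under a strictly weaker hypothesis. For ideals that are closed or finitely generated, and more generally for ideals carrying a Fr\'echet topology, we obtain a necessary and sufficient condition: a \L{}ojasiewicz condition together with a H\"older estimate for division. For a hypersurface, it reduces to the \L{}ojasiewicz inequality. The enlarged category has finite limits and, over the reals, Weil functors with singular targets.
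\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Leites \cite{Lei}, a morphism from a supermanifold to a superdomain amounts to a list of coordinate functions. Alldridge, Hilgert, and Wurzbacher \cite{AHW} call a superspace \emph{Leites regular} if this holds on all of its open subspaces. Their Theorem~B states that a subspace $X$ of affine superspace $\A^{p|q}$ is Leites regular if it is \emph{tidy}. In the smooth setting, this means that the ideal $I$ of $X$ is closed. Some hypothesis is needed, but this one already excludes zero loci of certain single smooth functions.

In this article, we examine how much of it is necessary. We work with smooth functions with values in $\K=\R$ or $\mathbb C$; in the analytic setting, every subspace is tidy. Tidiness says that membership in $I$ can be tested on jets at individual points. We call $X$ \emph{asymptotically tidy} if it can be tested on jets along convergent sequences of points, with polynomial control of the errors (Definition~\ref{def:probe}). Our main results are as follows.

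\begin{ThA}
Every asymptotically tidy superspace is Leites regular. Every tidy subspace of $\A^{p|q}$ is asymptotically tidy, and the converse is false.
\end{ThA}

Suppose now that $I$ carries a Fr\'echet topology finer than the $\Ci$ topology, with increasing seminorms $|\cdot|_r$. This is so if $I$ is closed. It is also so if $I=(f_1,\dots,f_k)$, in which case $|g|_r$ measures the least $\mathcal C^r$ size of the coefficients in $g=\sum u_if_i$. Write $\|\cdot\|_s$ for the $\mathcal C^s$ norm, and consider two conditions.
\begin{itemize}
\item[(L)] Every smooth function that is flat on the underlying set $X_0$ lies in $I$.
\item[(H)] For every compact set $Q$ and every $r$, there are $s$, $C$, and $\gamma\in(0,1]$ with
\[
|g|_r\le C\,\|g\|_s^{\gamma}\,|g|_s^{1-\gamma}
\]
for all homogeneous $g\in I$ supported in $Q$.
\end{itemize}

\begin{ThB}
Let the ideal of $X$ be Fr\'echet. Then $X$ is Leites regular if and only if \textup{(L)} holds and \textup{(H)} holds for even $g$. Moreover, the following are equivalent: $X$ is asymptotically tidy; $X\times\A^{0|1}$ is Leites regular; \textup{(L)} and \textup{(H)} hold.
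\end{ThB}

Tidiness is the case $\gamma=1$ of (H), by the open mapping theorem. Theorem~B covers the zero locus of any finite system of smooth equations. For one real equation $f=0$ in $\R^p$, it says that Leites's theorem holds exactly when $f$ satisfies a \L{}ojasiewicz inequality (Corollary~\ref{cor:hyp}).

The existence of fibre products and of Weil functors \cite[Theorems A and C]{AHW} also extends. In the second statement below, $X/S$ need not be a relative supermanifold.

\begin{ThC}
The category $\mathbf A$ of locally asymptotically tidy superspaces has finite limits and is stable under Weil thickenings. If $\K=\R$, then for any $X/S$ in $\mathbf A$ and any Weil superalgebra $A$, the functor $T\mapsto\Hom_S(T\times\Spec A,X)$ on $\mathbf A_{/S}$ is representable.
\end{ThC}

Theorem~B suggests that for \emph{every} ideal of $\Ci(\R^p)$, Leites regularity might be equivalent to asymptotic tidiness. We disprove this in Proposition~\ref{prop:nwd}. Outside the Fr\'echet class, we therefore have a sufficient condition and the necessary condition (L), but no characterisation.

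\smallskip\noindent
Let us comment on earlier work. In the even case, the question is whether an algebra homomorphism $\Ci(\R^n)\to\Ci(\R^p)/I$ must be composition with a smooth map. Reichard \cite{Rei} showed that it need not be; see also van der Put \cite{vdP}. The answer is positive for closed ideals, cf.~\cite{NS}, and Borisov \cite{Bor} extended this to near-point determined $\Ci$-rings that need not be finitely generated. Karshon and Lerman \cite{KL} treat derivations of point-determined rings. These results, like that of \cite{AHW}, assume that elements are detected by jets at fixed points, and we know of no earlier positive result without this assumption. The theory of $\Ci$-superrings \cite{CR,ORT} admits all ideals, but makes smoothness part of the definition of a morphism.

Our main new ingredient is a Baire category argument, which turns linearity over $\R$ into a Taylor formula along moving points. The algebras of sequences used there are in the spirit of Colombeau's \cite{Col}. The necessity of (L) rests on Reichard's theorem, and that of (H) on the classical construction of derivations from transcendence bases.

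\medskip\noindent
The article is organised as follows. Section~\ref{sec:at} introduces asymptotic tidiness. In Section~\ref{sec:mor}, we prove the Taylor formula (Proposition~\ref{prop:key}) and deduce Leites regularity. Section~\ref{sec:fr} contains the proof of Theorem~B and the examples, and Section~\ref{sec:cat} the proof of Theorem~C.

\section{Asymptotic tidiness}\label{sec:at}

In this section, we fix the setting and define the objects on which ideals will be tested. Superspaces are locally super-ringed spaces over $\K$, and morphisms are local and $\K$-linear, as in \cite{AHW}.

\subsection{Embedded superspaces}

Let $\Omega\subseteq\R^p$ be open, $\Lambda=\K[\theta_1,\dots,\theta_q]$ the Grassmann algebra, and $\sE=\Ci_\Omega\otimes\Lambda$. A graded ideal sheaf $\sI\subseteq\sE$ defines an \emph{embedded superspace} $X$, with $X_0=\supp(\sE/\sI)$ and $\sO_X=(\sE/\sI)|_{X_0}$. Its \emph{ideal} is $I=\sI(\Omega)$. By partitions of unity, $\sO_X(U\cap X_0)=\sE(U)/\sI(U)$ for open $U\subseteq\Omega$.

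Let $t_1,\dots,t_n$ be the coordinates of $\A^n$. Then $X$ is \emph{(Leites) regular} if for all $n$ and all open subspaces $U$, the map $\varphi\mapsto(\varphi^\sharp t_1,\dots,\varphi^\sharp t_n)$ is a bijection from $\Hom(U,\A^n)$ onto the $n$-tuples of even sections with real values. It is \emph{subregular} if these maps are injective. For regular $X$, morphisms to any superdomain correspond to their coordinate expressions \cite[Section 4.2]{AHW}.

For $l\in\N$, let
\[
W=\K[Y_1,\dots,Y_p]/(Y)^{l+1}\otimes\Lambda,\qquad L=l+q+1.
\]
The $L$th power of the maximal ideal of $W$ vanishes. We give $W$ the $\ell^1$ norm of the coefficients, which is submultiplicative. Taking the $l$-jet at $z$ is a homomorphism $J_z=J_z^l:\sE_z\to W$.

The superspace $X$ is \emph{tidy} if a local section $u$ lies in $\sI$ whenever $J^l_zu\in J^l_z\sI_z$ for all $l$ and all $z\in X_0$ in its domain. By Whitney's spectral theorem, this holds if and only if $I$ is closed. Tidy embedded superspaces are regular \cite[Theorem B]{AHW}.

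\subsection{Probes}

\begin{Def}[Probes and asymptotic tidiness]\label{def:probe}
A \emph{probe} of order $l$ at $x\in X_0$ is a sequence $(z_j,\nu_j,\rho_j)$ with $z_j\in X_0$, $\nu_j\in W^*$, and $\rho_j\in(0,1)$, such that $z_j\to x$, $\rho_j\to0$, and
\[
\|\nu_j\|=O(\rho_j^{-k})\ \text{ for some }k\in\N,\qquad
\nu_j(J_{z_j}g)=O(\rho_j)\ \text{ for every }g\in\sI_x.
\]
A germ $u\in\sE_x$ is \emph{negligible} if $\nu_j(J_{z_j}u)\to0$ for every probe at $x$. A local section is \emph{negligible} if its germs at all points of $X_0$ in its domain are. We call $X$ \emph{asymptotically tidy} if all negligible local sections lie in $\sI$.
\end{Def}

Given a probe, put $\nu_j^*(w)=\sup_{|v|\le1}|\nu_j(vw)|$. This is a seminorm on $W$, and
\begin{equation}\label{eq:star}
|\nu_j(w)|\le\nu_j^*(w)\le\|\nu_j\|\,|w|,\qquad \nu_j^*(vw)\le|v|\,\nu_j^*(w).
\end{equation}

\begin{Lem}\label{lem:basic}
\begin{enumerate}[wide,label=\textup{(\roman*)}]
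\item For any probe at $x$ and any $g\in\sI_x$, we have $\nu_j^*(J_{z_j}g)=O(\rho_j)$.
\item The negligible germs at $x$ form a graded ideal, containing $\sI_x$ and all germs flat on $X_0$.
\item If $u$ is negligible at $x$, then $J_x^lu\in J_x^l\sI_x$ for all $l$. In particular, tidy embedded superspaces are asymptotically tidy.
\end{enumerate}
\end{Lem}

\begin{proof}
Any $v\in W$ is the jet at $z_j$ of a polynomial of degree at most $l$ in the even variables, with coefficients $O(|v|)$. So (i) follows by applying the definition to the products of $g$ with finitely many monomials. By (i), composing the $\nu_j$ with multiplication by the jets of a fixed germ gives a probe. So does composing them with the parity automorphism. This proves (ii). For (iii), take $z_j=x$, $\rho_j=2^{-j}$, and $\nu_j=\nu$, where $\nu$ is any functional annihilating $J_x^l\sI_x$.
\end{proof}

\begin{Lem}[Weil thickenings]\label{lem:weil}
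If $X$ is asymptotically tidy and $A$ is a Weil superalgebra, then $X\times\Spec A$ is asymptotically tidy.
\end{Lem}

\begin{proof}
Write $A$ as a quotient of a polynomial superalgebra in $a|b$ nilpotent generators. This embeds $X\times\Spec A=(X_0,\sO_X\otimes A)$ in $\A^{p+a|q+b}$. Let $(e_i)$ be a homogeneous basis of $A$. A section $u$ on the ambient space has an image $\sum u_i\otimes e_i$ in $\sE\otimes A$, and it lies in the ideal if and only if all $u_i$ lie in $\sI$. Each $u_i$ is obtained from $u$ by a constant coefficient differential operator, followed by restriction. Hence every probe of $X$ gives probes $u\mapsto\nu_j(J_{z_j}u_i)$ of $X\times\Spec A$. If $u$ is negligible, then so are the $u_i$, and they lie in $\sI$.
\end{proof}

\section{Morphisms and coordinates}\label{sec:mor}

In this section, we show that every morphism obeys Taylor's formula along every probe. No assumption on $\sI$ is needed for this.

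\subsection{The asymptotic Taylor formula}

Let $\varphi:X\to\A^n$ be a morphism, and fix a probe of order $l$ at $x$. Put $b=\varphi_0(x)$ and $b_j=\varphi_0(z_j)$. For each $f\in\Ci(\R^n)$, choose an even representative of $\varphi^\sharp f$ in $\sE(\Omega)$, and let $\varphi_j(f)\in W$ be its jet at $z_j$. Since $\varphi$ is local, $\varphi_j(f)$ has constant term $f(b_j)$. So $H_j=(\varphi_j(t_1),\dots,\varphi_j(t_n))-b_j$ is a tuple of even nilpotents, and
\[
\tau_j(f)=\sum_{|\alpha|<L}\frac{\partial^\alpha f(b_j)}{\alpha!}H_j^\alpha
\]
defines a homomorphism $\Ci(\R^n)\to W$.

\begin{Prop}[Asymptotic Taylor formula]\label{prop:key}
For every $f\in\Ci(\R^n)$, we have $\nu_j^*\bigl(\varphi_j(f)-\tau_j(f)\bigr)=o(\rho_j^{1/2})$.
\end{Prop}

\begin{proof}
Call a sequence \emph{slow} if it is $O(\rho_j^{-\delta})$ for every $\delta>0$. Let $\mathcal M$ be the algebra of slow sequences of even elements of $W$. Let $\mathcal N$ consist of those $w\in\mathcal M$ for which $\rho_j^{-1}\nu_j^*(w_j)$ is slow. By \eqref{eq:star} and Lemma~\ref{lem:basic}, $\mathcal N$ is an ideal. It contains the jets of even elements of $I$ and all sequences that are $O(\rho_j^{k+1})$. Hence the bounded sequences $\varphi_j(f)$ and $\tau_j(f)$ define homomorphisms
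\[
\varphi_*,\tau_*:\Ci(\R^n)\to R=\mathcal M/\mathcal N,
\]
and these agree on polynomials. Subsequences of probes are probes, so it suffices to show that $\varphi_*=\tau_*$ after passing to a subsequence. Let $d_j=|b_j-b|$.

Suppose first that, along a subsequence, $d_j\le\rho_j^\eta$ for some $\eta>0$. Write $f=P+\sum_{|\alpha|=N}(t-b)^\alpha f_\alpha$ with $P$ a polynomial. Both homomorphisms send $(t-b)^\alpha$ to the class of $(b_j-b+H_j)^\alpha=O(d_j^{N-L})$, which is zero for large $N$. So $\varphi_*(f)=\tau_*(f)$.

Otherwise, $1/d_j$ is slow, and we may assume $0<d_{j+1}\le d_j/10$ and $d_j<1$. We proceed in four steps.

\emph{Step 1: extension to sequences.} Put $\kappa_j=(\log\rho_j/\log d_j)^{1/2}$, so that $\kappa_j\to\infty$, and let
\[
\varepsilon_j=d_j^{\kappa_j}=\rho_j^{1/\kappa_j}.
\]
Then $1/\varepsilon_j$ is slow, and $\varepsilon_j=O(d_j^N)$ for all $N$. Let $\beta$ be a smooth function supported in the ball of radius $1/2$, with $\beta(0)=1$. The functions $\beta_j(t)=\beta((t-b_j)/d_j)$ have disjoint supports. Let $\mathcal B$ be the algebra of bounded sequences in the Fr\'echet space $\Ci(\R^n)$. For $F=(F_j)\in\mathcal B$, the series
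\[
[F]=\sum\nolimits_j\varepsilon_j\beta_jF_j
\]
converges in $\Ci(\R^n)$. For $F,G\in\mathcal B$ and $f\in\Ci(\R^n)$, we have
\begin{equation}\label{eq:bracket}
[F][G]=[FG][1],\qquad [f]=f\cdot[1],\qquad [F](b_j)=\varepsilon_jF_j(b_j).
\end{equation}
The sequence $\varphi_j([1])$ is bounded and has constant terms $\varepsilon_j$. Its inverse is therefore $O(\varepsilon_j^{-L})$ and lies in $\mathcal M$. By \eqref{eq:bracket},
\[
\Phi(F)=\varphi_*([F])\,\varphi_*([1])^{-1}
\]
is an algebra homomorphism $\mathcal B\to R$ extending $\varphi_*$. Moreover, $\Phi(F)$ has a representative with constant terms $F_j(b_j)$.

Bounded scalar sequences $c$ lie both in $\mathcal B$ and in $\mathcal M$. We put $\Delta(c)=\Phi(c)-c$, and write $e_j(c)$ for the value of $\nu_j^*$ on the $j$th term of a representative of $\Delta(c)$. Note that $\Delta$ is linear and kills constants.

\emph{Step 2: small sequences.} Let $N=k+L+1$. We claim that if $|c_j|\le\rho_j^N$ for $j$ in an infinite set $T$, then $e_j(c)/\rho_j$ is slow along $T$.

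Let $v_j=\rho_j$ on $T$ and $v_j=1$ elsewhere. Then $c=v^Nu$ with $u$ bounded, so $\Phi(c)=\Phi(v)^N\Phi(u)$. Along $T$, the element $\Phi(v)$ is represented by $\rho_j$ plus a slow sequence of nilpotents. Hence $\Phi(c)$ has a representative that is $\rho_j^{N-L+1}$ times a slow sequence along $T$, and so is $O(\rho_j^{k+1})$ there. The same bound holds for $c$, and the claim follows.

\emph{Step 3: $\Delta=0$.} Suppose that $\Delta(c)\neq0$ for some bounded real sequence $c$. Then there are $\delta>0$ and an infinite set $S$ on which $e_j(c)\ge3\rho_j^{1-\delta}$. Shrinking $S$, we may assume that $c$ converges along $S$. Choose a sequence $c'$ in $[0,1]$ that has every point of $[0,1]$ as a cluster point along $S$, and put $c''=c'-c$. Since $\Delta(c)=\Delta(c')-\Delta(c'')$, all but finitely many $j\in S$ lie in one of the sets
\[
S'=\{j\in S: e_j(c')\ge\rho_j^{1-\delta}\},\qquad
S''=\{j\in S: e_j(c'')\ge\rho_j^{1-\delta}\}.
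\]
The cluster sets of $c'$ along $S'$ and along $S''$ are closed and cover $[0,1]$, so one of them contains an interval. The cluster set of $c''$ along $S''$ is a translate of that of $c'$. In either case, we obtain a bounded real sequence $w$, a set $S^*$ on which $e_j(w)\ge\rho_j^{1-\delta}$, and an open interval $G$ of cluster points of $w$ along $S^*$.

For each $i$, the open set
\[
\bigcup_{j\in S^*,\ j\ge i}\bigl(w_j-\rho_j^N,\,w_j+\rho_j^N\bigr)
\]
is dense in $G$. By Baire's theorem, there is $\zeta\in\R$ with $|w_j-\zeta|<\rho_j^N$ for all $j$ in an infinite set $T\subseteq S^*$. But $\Delta(w)=\Delta(w-\zeta)$, so by Step~2, $e_j(w)/\rho_j$ is slow along $T$. This contradicts $e_j(w)\ge\rho_j^{1-\delta}$.

\emph{Step 4: conclusion.} Taylor's formula at $b_j$ gives an identity in $\mathcal B$,
\[
f=\sum_{|\alpha|<L}\frac{\partial^\alpha f(b_j)}{\alpha!}(t-b_j)^\alpha+\sum_{|\alpha|=L}(t-b_j)^\alpha f_{\alpha,j}.
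\]
By Step~3, $\Phi$ fixes the scalar coefficients and sends $(t-b_j)_j$ to $(H_j)_j$. Since $H_j^\alpha=0$ for $|\alpha|=L$, we obtain $\varphi_*(f)=\tau_*(f)$.
\end{proof}

\subsection{Leites regularity}

Together with Lemma~\ref{lem:basic} and Example~\ref{ex:hyp} below, the next statement proves Theorem~A.

\begin{Prop}[Regularity]\label{prop:reg}
If all even negligible local sections lie in $\sI$, then $X$ is regular.
\end{Prop}

\begin{proof}
The hypothesis passes to open subspaces, so we consider morphisms defined on $X$. Let $\varphi,\psi:X\to\A^n$ have the same coordinates. Then $\varphi_0=\psi_0$, and for each probe we may use the same $\tau_j$ for both. By Proposition~\ref{prop:key}, $\varphi^\sharp f-\psi^\sharp f$ is represented by an even negligible section, so it vanishes. This holds for all $f\in\Ci(\R^n)$, and every germ is the germ of such an $f$. Hence $\varphi=\psi$.

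For existence, let $X'$ be defined by the sheaf of sections flat on $X_0$. This ideal is generated by even negligible sections, so $X$ is a subspace of $X'$. Moreover, $X'$ is tidy and $X'_0=X_0$. Lift the prescribed coordinates to $X'$, apply \cite[Theorem B]{AHW}, and restrict to $X$.
\end{proof}

By Lemma~\ref{lem:basic}, it makes sense to speak of negligible germs of $\sO_X$. This notion does not depend on the embedding, as we now show.

\begin{Cor}[Functoriality]\label{cor:funct}
Let $\varphi:X\to X'$ be a morphism of embedded superspaces. If $u$ is negligible at $\varphi_0(x)$, then $\varphi^\sharp u$ is negligible at $x$.
\end{Cor}

\begin{proof}
Regard $\varphi$ as a morphism to the affine superspace containing $X'$, and fix a probe at $x$. Extend $\tau_j$ to superfunctions by $\tau_j(\sum f_K\theta^K)=\sum\tau_j(f_K)\varphi_j(\theta)^K$, using odd representatives of the pulled-back odd coordinates. By \eqref{eq:star} and Lemma~\ref{lem:basic}, Proposition~\ref{prop:key} remains true for superfunctions.

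The functional $\mu_j=\nu_j\circ\tau_j$ depends only on the $(L-1)$-jet at $b_j$, and has norm $O(\rho_j^{-k})$. If $g$ lies in the ideal of $X'$, then $\varphi^\sharp g=0$, so $\mu_j(g)=O(\rho_j^{1/2})$. Thus $(b_j,\mu_j,\rho_j^{1/2})$ is a probe of $X'$, and $\mu_j(u)\to0$. By Proposition~\ref{prop:key} again, $\nu_j(\varphi_j(u))\to0$.
\end{proof}

\section{Fr\'echet ideals}\label{sec:fr}

This section contains the proof of Theorem~B. We first derive regularity from (L) and (H), and then construct morphisms not determined by their coordinates when either condition fails.

We say that $I$ is \emph{Fr\'echet} if it carries a Fr\'echet topology for which $I\to\sE(\Omega)$ is continuous. By the closed graph theorem, this topology is unique, the parity projections are continuous, and multiplication $\sE(\Omega)\times I\to I$ is separately, hence jointly, continuous. We choose increasing seminorms $|\cdot|_r$ for which the parity projections are contractions. For compact $Q\subseteq\Omega$ and any $r$, there are then $s$ and $C$ with
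\begin{equation}\label{eq:mult}
|ug|_r\le C\|u\|_s|g|_s\qquad(\supp u\subseteq Q,\ g\in I).
\end{equation}

By a \emph{$\sigma$-partition}, we mean a partition of unity $(\chi_a)$ on $\R^p$, obtained by rescaling a fixed periodic one, whose members are supported in balls of radius $\sigma$. Thus $\|\chi_a\|_s=O(\sigma^{-s})$, and only $O(\sigma^{-p})$ of the supports meet a given compact set.

\subsection{Sufficiency}

\begin{Prop}\label{prop:suff}
Let $I$ be Fr\'echet. If \textup{(L)} holds, and \textup{(H)} holds for elements of a given parity, then all negligible local sections of that parity lie in $\sI$.
\end{Prop}

\begin{proof}
Let $m$ be such a section. After multiplying by a cut-off function, we may assume that $m$ has compact support. Let $Q\subseteq\Omega$ be a compact neighbourhood of $\supp m$. By projecting, all elements of $I$ chosen below may be taken to have the parity of $m$.

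\emph{Step 1: pointwise approximation.} Fix $l$, $r$, and $\delta>0$. We claim that for all sufficiently small $\rho$ and all $z\in X_0\cap Q$, there is $g\in I$ with
\[
|g|_r\le\rho^{-\delta},\qquad |J_z^l(m-g)|\le\rho.
\]
Otherwise, there are $\rho_j\to0$ and $z_j\to x$ such that $J_{z_j}m$ lies outside the absolutely convex neighbourhood of zero
\[
\{J_{z_j}g+w:\ g\in I,\ |g|_r\le\rho_j^{-\delta},\ |w|\le\rho_j\}.
\]
By the Hahn--Banach theorem, there is $\nu_j$ bounded by $1$ on this set, with $|\nu_j(J_{z_j}m)|\ge1$. Then $\|\nu_j\|\le\rho_j^{-1}$, and $|\nu_j(J_{z_j}g)|\le\rho_j^\delta|g|_r$ for $g\in I$. So $(z_j,\nu_j,\rho_j^\delta)$ is a probe, and $m$ is not negligible, a contradiction.

\emph{Step 2: global approximation.} Fix $r$ and $\delta>0$. We claim that for all sufficiently small $\rho$, there is $g\in I$, supported in $Q$, with
\[
|g|_r\le\rho^{-\delta},\qquad \|m-g\|_r\le\rho.
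\]
Choose $s$ as in \eqref{eq:mult}. By (L) and the closed graph theorem, we may also assume that $|u|_r\le C\|u\|_s$ for all $u$ supported in $Q$ and flat on $X_0$. Fix $l\ge r$, and choose $r'\ge s$ such that $|\cdot|_{r'}$ dominates the $\mathcal C^{l+1}$ norm on $Q$.

Take a $\sigma$-partition with $\sigma$ small, and consider those $\chi_a$ whose support meets $\supp m$. If $\supp\chi_a$ misses $X_0$, put $g_a=\chi_am$, so that $|g_a|_r\le C\sigma^{-s}$. Otherwise, pick $z\in X_0\cap\supp\chi_a$. Step~1 gives $g\in I$ with $|g|_{r'}\le\sigma^{-1}$ and $|J^l_z(m-g)|\le\sigma^{l+1}$. Put $g_a=\chi_ag$. Then $|g_a|_r\le C\sigma^{-s-1}$, and Taylor's formula gives $\|\chi_am-g_a\|_r\le C\sigma^{l-r}$. Summing,
\[
\Bigl|\sum g_a\Bigr|_r\le C\sigma^{-p-s-1},\qquad \Bigl\|m-\sum g_a\Bigr\|_r\le C\sigma^{l-r-p}.
\]
Since $s$ does not depend on $l$, the claim follows on taking $\sigma=\rho^{\delta/(p+s+2)}$ and $l$ large.

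\emph{Step 3: convergence.} Apply Step~2 with $\rho=2^{-j}$, letting $r$ and $1/\delta$ tend to infinity slowly with $j$. We obtain $g_j\in I$, supported in $Q$, such that $|g_j|_s=O(2^{\delta j})$ and $\|m-g_j\|_s=O(2^{-j})$ for all $s$ and all $\delta>0$. By (H), for each $r$ there is $\gamma>0$ with
\[
|g_{j+1}-g_j|_r=O\bigl(2^{(\delta-\gamma)j}\bigr)\quad\text{for all }\delta>0.
\]
So $(g_j)$ converges in $I$, and its limit is $m$.
\end{proof}

\subsection{Necessity}

\begin{Prop}\label{prop:nec}
If $X$ is subregular, then \textup{(L)} holds. If in addition $I$ is Fr\'echet, then \textup{(H)} holds for even elements.
\end{Prop}

The \emph{proof} requires two lemmas. The first is a variant of a lemma of Tougeron \cite[V.2.4]{Tou}. Let $w:\R^p\to[0,\infty)$ be continuous. We call a compactly supported section $u$ \emph{$w$-flat} if $|\partial^\alpha u|\le C_{\alpha,N}w^N$ for all $\alpha$ and $N$.

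\begin{Lem}\label{lem:flat}
Let $u$ be $w$-flat.
\begin{enumerate}[wide,label=\textup{(\roman*)}]
\item If $w$ is smooth, then $u/w$, extended by zero, is smooth and $w$-flat.
\item There is $g\in\Ci(\R)$, flat at $0$ and positive on $(0,\infty)$, such that $u$ is $g(w)$-flat.
\end{enumerate}
\end{Lem}

\begin{proof}
Where $w>0$, all derivatives of $u/w$ are $O(w^N)$ for every $N$. This gives (i). For (ii), each of the countably many sequences
\[
i\mapsto\sup\{|\partial^\alpha u(\xi)|^{1/N}:w(\xi)\le2^{-i}\}
\]
is $O(2^{-ik})$ for all $k$. By a diagonal argument, some positive sequence $c_i$ with the same decay dominates each of them up to a constant. Take a smooth $\omega\ge0$ that is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$, and put $g(t)=\sum_{i\ge0}c_i\omega(2^it)$. Then $g(t)\ge c_i$ for $t\ge2^{-i-1}$, and (ii) follows.
\end{proof}

\begin{Lem}\label{lem:exotic}
Let $h\ge0$ be smooth, and let $m\in\sE(\Omega)\setminus I$ be even and $h$-flat. Suppose that $g(h)m\in I$ for every $g\in\Ci(\R)$ flat at $0$. Then $X$ is not subregular.
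\end{Lem}

\begin{proof}
Write $Tf$ for the Taylor series of $f\in\Ci(\R)$ at $0$. By Borel's theorem, Lemma~\ref{lem:flat}, and the hypothesis,
\[
\lambda(t^{-N}Tf)=f(h)\,m/h^N
\]
is a well-defined map $\lambda:\K((t))\to\Gamma(\sO_X)$. It satisfies $\lambda(Tf\cdot a)=f(h)\lambda(a)$ and $\lambda(1)\neq0$. Its values vanish near any point where $h\neq0$, since there $g(h)$ is invertible for a suitable flat $g$. The product of any two values is zero: by Lemma~\ref{lem:flat}, $m/h^N$ is a multiple of some $g(h)$ with $g$ flat, so $m^2/h^N\in I$.

Since $e^t$ is transcendental over $\K(t)$, there is a $\K(t)$-linear derivation $D$ of $\K((t))$ with $D(e^t)=1$. Put
\[
\varphi^\sharp f=f(h)+\lambda(DTf),
\]
omitting the second term if $0$ is not in the domain of $f$. By the above, this defines a morphism $X\to\A^1$ over the map $h|_{X_0}$. It sends $t$ to $h$ and $e^t$ to $e^h+m$. So it has the same coordinate as $f\mapsto f(h)$, but differs from it.
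\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
We begin with (L). By \cite[Satz 2]{Rei}, the Taylor map from smooth germs at $0\in\R$ to $\K[[t]]$ has an algebra section $\Sigma$ with $\Sigma(t)=t$. Let $h$ be a smooth real function vanishing on $X_0$. Then $f\mapsto f(h)$ and $f\mapsto\Sigma(Tf)(h)$ are morphisms $X\to\A^1$ with the same coordinate. So they coincide, whence $g(h)\in I$ for every $g$ flat at $0$.

Now let $u$ be flat on $X_0\neq\varnothing$; we may assume that its support is compact. Let $w$ be the regularised distance to $\overline{X_0}$ \cite[VI.2]{Ste}. It is comparable to the distance, smooth where positive, and satisfies $\partial^\alpha w=O(w^{1-|\alpha|})$. Then $u$ is $w$-flat. By Lemma~\ref{lem:flat}, $u$ is $h$-flat for some $h=g_1(w)$ with $g_1$ flat, and this $h$ is smooth and vanishes on $X_0$. By the same lemma, $u$ is a multiple of $g(h)$ for some flat $g$. So $u\in I$.

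Next, suppose that (H) fails for even elements, for some $Q$ and $r$. Taking $s=C=j$ and $\gamma=1/j$, we find even $g_j\in I$, supported in $Q$, with $|g_j|_r=1$ and $j\|g_j\|_j^{1/j}|g_j|_j^{1-1/j}<1$. For $j\ge r$, put $\rho_j=1/(j|g_j|_j)$. Then
\[
\rho_j\to0,\qquad |g_j|_j\le\rho_j^{-1},\qquad\|g_j\|_j\le\rho_j^{j-1}.
\]
Some member $\chi$ of a $\rho_j$-partition satisfies $|\chi g_j|_r\ge\rho_j^p/C$. Put $m_j=\rho_j^{-p-1}\chi g_j$. This is supported in a ball $B(z_j,\rho_j)$, and by \eqref{eq:mult}, there are exponents $N_s$ such that
\begin{equation}\label{eq:mj}
|m_j|_r\to\infty,\qquad |m_j|_s=O(\rho_j^{-N_s}),\qquad \|m_j\|_s=O(\rho_j^N)\quad\text{for all }s,N.
\end{equation}
Passing to a subsequence, we may assume that $\sum\rho_j<\infty$, that $z_j\to x\in Q$, and that $d_j=|z_j-x|$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $d_j\le\rho_j^\eta$ for some $\eta>0$;
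\item $\rho_j=O(d_j^N)$ for all $N$, $\rho_j<d_j/4$, and $d_{j+1}\le d_j/10$.
\end{enumerate}
The map $c\mapsto\sum c_jm_j$ is continuous from $\ell^\infty$ to $\sE(\Omega)$. If its range were in $I$, the closed graph theorem would make $|m_j|_r$ bounded. So there is a bounded $c$ with $m=\sum c_jm_j\notin I$. We check the hypotheses of Lemma~\ref{lem:exotic}.

In case (b), take a smooth $\beta\ge0$, supported in $B(0,1/2)$ and equal to $1$ on $B(0,1/4)$. Then $h(\xi)=\sum\rho_j\beta((\xi-z_j)/d_j)$ is smooth and equals $\rho_j$ on $\supp m_j$. By \eqref{eq:mj}, $m$ is $h$-flat, and for flat $g$ the series $g(h)m=\sum c_jg(\rho_j)m_j$ converges in $I$.

In case (a), take $h(\xi)=|\xi-x|^2$. For flat $g$, all derivatives of $g(h)$ are $O(\rho_j^N)$ on $B(z_j,2\rho_j)$, for every $N$. Inserting a cut-off function for this ball and using \eqref{eq:mult} and \eqref{eq:mj}, we see that $\sum c_jg(h)m_j$ converges in $I$. So $g(h)m\in I$. It remains to make $m$ flat at $x$. The Taylor series at $x$ of the elements of $I$ form an ideal of $\K[[Y]]\otimes\Lambda$, by Borel's theorem, and this ideal is closed, by Krull's theorem. Since $m$ lies in the closure of $I$, some even, compactly supported $g_0\in I$ has the same Taylor series at $x$ as $m$. We replace $m$ by $m-g_0$, which is $h$-flat.

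In both cases, $X$ is not subregular.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The first assertion follows from Propositions~\ref{prop:reg}, \ref{prop:suff}, and \ref{prop:nec}. The ideal of $X\times\A^{0|1}$ is the Fr\'echet ideal $I\oplus I\theta_{q+1}$, whose even part is $I_{\bar0}\oplus I_{\bar1}\theta_{q+1}$. So regularity of $X\times\A^{0|1}$ implies (L) and (H) for $I$. These imply that $X$ is asymptotically tidy, by Proposition~\ref{prop:suff}. This in turn implies that $X\times\A^{0|1}$ is regular, by Lemma~\ref{lem:weil} and Proposition~\ref{prop:reg}.
\end{proof}

\subsection{Hypersurfaces}

For the rest of this section, let $\K=\R$ and $q=0$. A function $f\in\Ci(\Omega)$ with zero set $Z$ satisfies a \emph{\L{}ojasiewicz inequality} if on each compact set, $|f|\ge c\dist(\cdot,Z)^\alpha$ for some $c>0$ and some integer $\alpha\ge1$. This holds if and only if $(f)$ contains all functions flat on $Z$ \cite[V.4.3]{Tou}. We disregard the trivial case $Z=\varnothing$.

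\begin{Cor}[Regularity of hypersurfaces]\label{cor:hyp}
The subspace with ideal $(f)$ is Leites regular if and only if $f$ satisfies a \L{}ojasiewicz inequality.
\end{Cor}

\begin{proof}
We must derive (H) from the inequality. We may assume that $\Omega$ is connected and $f\neq0$.

We first show that $f$ is nowhere flat. Otherwise, it is flat at some $x\in\partial Z$. Let $M(R)>0$ be the maximum of $\dist(\cdot,Z)$ on the closed ball $B(x,R)$. By the inequality, $M(R)=O(R^2)$. For any fixed $K$, there are arbitrarily small $R$ with
\begin{equation}\label{eq:double}
M(R+KM(R))\le2M(R).
\end{equation}
Indeed, if not, put $R_{i+1}=R_i+KM(R_i)$, with $R_0$ small. Then $M(R_i)$ at least doubles at each step until $R_i$ first exceeds $2R_0$. This gives $R_0\le2KM(2R_0)$, which is absurd.

For $R$ as in \eqref{eq:double}, take $\xi\in B(x,R)$ at distance $\mu=M(R)$ from $Z$, and let $P$ be the Taylor polynomial of $f$ at $\xi$ of degree $\alpha-1$. Every point of $B(\xi,K\mu)$ is within $2\mu$ of $Z$. If $K$ is large in terms of $p$ and $\alpha$, the equivalence of norms on polynomials therefore gives
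\[
\sup_{B(\xi,K\mu)}|P|\le\sup_{Z\cap B(\xi,(K+2)\mu)}|P|+\tfrac12\sup_{B(\xi,K\mu)}|P|.
\]
As $f$ is flat at $x$, the first term on the right is $o(\mu^\alpha)$ as $R\to0$. So $f(\xi)=o(\mu^\alpha)$, contradicting the inequality.

Thus $u\mapsto uf$ is a support-preserving isomorphism $\Ci(\Omega)\to I$. Given $Q$, there is $d$ such that the $d$-jet of $f$ is nowhere zero on $Q$. Hence $\sup_{B(\xi,\sigma)}|f|\ge c\sigma^d$ for $\xi\in Q$ and small $\sigma$. For $u$ supported in $Q$, it follows that $\|u\|_0\le C\sigma^{-d}\|uf\|_0+C\sigma\|u\|_1$. Optimising in $\sigma$ gives
\[
\|u\|_0\le C\|uf\|_0^{1/(d+1)}\|u\|_1^{d/(d+1)}.
\]
With the interpolation inequality $\|u\|_r\le C\|u\|_0^{1/2}\|u\|_{2r}^{1/2}$, this yields (H).
\end{proof}

\begin{Ex}[A regular superspace that is not tidy]\label{ex:hyp}
Let $f=y(y^2+e^{-1/x^2})$ on $\R^2$, a classical example of a \L{}ojasiewicz ideal that is not closed, cf.~\cite[V.4.8]{Tou}. Since $|f|\ge|y|^3$, the hypersurface is regular, and hence asymptotically tidy by Theorem~B. The function $u=ye^{-1/x^2}$ is flat at the origin and locally divisible by $f$ elsewhere, but $u/f$ is discontinuous. So the hypersurface is not tidy.
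\end{Ex}

\begin{Ex}[Condition (H) is needed]
The ideal $(y^2,ye^{-1/x^2})$ on $\R^2$ satisfies (L). Lemma~\ref{lem:exotic} applies with $h=x^2$ and $m=\chi yx^{-2}e^{-1/x^2}$, where $\chi$ is a cut-off function at the origin. So this subspace is not regular, and a fortiori not tidy. Yet it is formally Noetherian and has girth one in the sense of \cite{AHW}. This confirms the suspicion expressed in \cite[Section 3.4]{AHW} that these properties do not imply tidiness.
\end{Ex}

\subsection{General ideals}

We now show that the converse of Theorem~A fails without the Fr\'echet hypothesis.

\begin{Prop}\label{prop:nwd}
There is a regular subspace of $\A^2$ that is not asymptotically tidy.
\end{Prop}

\begin{proof}
Enumerate $\mathbb Q$ as $(q_i)$, and call $S\subseteq\N$ \emph{small} if $\{q_i:i\in S\}$ is nowhere dense. Let $x_i=2^{-i}$. Let $J$ be the ideal of smooth germs $u$ at $0\in\R$ for which $\{i:u(x_i)\neq0\}$ is small. Define $\sI$ by requiring that $u(\cdot,0)=0$ and, if the origin is in the domain of $u$, that the germ of $\partial_yu(\cdot,0)$ at $0$ lie in $J$. Then $X_0=\R$ and $\sO_X=\Ci_\R\oplus My$, where $M=\Ci_{\R,0}/J$ is placed at the origin. We view elements of $M$ as bounded sequences $(u(x_i))$, modulo those with small support.

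\emph{$X$ is not asymptotically tidy.} The function $m=ye^{-1/x^2}$ lies in $\sI$ away from the origin, but not at the origin. Consider a probe at the origin, with $z_j=(a_j,0)$. It suffices to show that $\nu_j(J_{z_j}m)\to0$ along a subsequence. This is clear if $a_j=0$ infinitely often, so assume $0<|a_{j+1}|<|a_j|/2$. Let $\chi$ be supported in $(3/4,5/4)$ and equal to $1$ near $1$. The functions $\chi(x/a_j)$ have disjoint supports, each containing at most one $x_i$. Every infinite subset of $\N$ has an infinite small subset, so we may assume that the indices $i$ occurring here form a small set. Then $m\sum_j\chi(x/a_j)$ lies in $\sI$ and has the same jets as $m$ at the $z_j$. So $m$ is negligible.

\emph{$X$ is regular.} Existence follows by lifting coordinates to $\R^2$. Two morphisms to $\A^n$ with the same coordinates reduce to the same smooth map $h$. They therefore differ by a derivation $D:\Ci(\R^n)\to M$ along $h$, with $Dt_a=0$. Put $b=h(0)$, $b_i=h(x_i)$, and $d_i=|b_i-b|$.

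Suppose that $Df\neq0$. By Hadamard's lemma, $Df$ vanishes where $d_i=0$, apart from a small set. Choosing one index for each rational subinterval of a suitable interval, we find a set $T$ that is not small, on which $Df$ is nowhere zero, and along which $d_i>0$ decreases by a factor of at least $10$ at each step. From now on, all sequences are indexed by $T$ and taken modulo small supports.

Define $\mathcal B$ and $[F]$ as in the proof of Proposition~\ref{prop:key}, with $\varepsilon_i=e^{-1/d_i}$. By \eqref{eq:bracket},
\[
(DF)_i=\varepsilon_i^{-1}\bigl((D[F])_i-F_i(b_i)(D[1])_i\bigr)
\]
extends $D$ to a derivation on $\mathcal B$, and $\varepsilon\,DF$ is bounded. By Taylor's formula at $b_i$, we reach the contradiction $Df=0$ once we know that $Dc=0$ for all bounded real sequences $c$.

For a bounded real sequence $w$ and a representative of $Dw$, we claim that
\[
\Gamma(w)=\{(q_i,w_i):(Dw)_i\neq0\}
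\]
is nowhere dense in $\R^2$. Suppose that it is dense in a box $V\times G$. Put $v_i=\min(1,\varepsilon_i|Dw|_i/i)$. By Baire's theorem, there is $\zeta\in G$ such that the set $T'=\{i:|w_i-\zeta|<v_i^2\}$ has $\{q_i:i\in T'\}$ dense in $V$. Redefine $v_i=1$ off $T'$. Then $w-\zeta=v^2u$ with $u$ bounded, and the Leibniz rule gives
\[
0<|Dw|_i\le Cv_i/\varepsilon_i\le C|Dw|_i/i
\]
on $T'$, apart from a small set. So $T'$ is small, a contradiction.

Finally, suppose that $\{q_i:(Dc)_i\neq0\}$ is dense in an interval $V_0$. For the rational intervals $V\subseteq V_0$, choose disjoint infinite sets $S_V\subseteq\{i:q_i\in V,\ (Dc)_i\neq0\}$ along which $c$ converges, say to $c_V$. Choose a bounded $c'$ that clusters at every point of $[0,1]$ along each $S_V$. Put $c''=c'-c$, and use the representative $Dc''=Dc'-Dc$.

By the claim, some open box $V_1\times G\subseteq V_0\times[0,1]$ misses $\Gamma(c')$. If $V\subseteq V_1$, $i\in S_V$, and $c'_i\in G$, then $(Dc'')_i\neq0$. So for each rational $V\subseteq V_1$, the second coordinates of the points of $\Gamma(c'')$ above $V$ are dense in $G-c_V$. As the $c_V$ are bounded, there are finitely many intervals $G_a$ such that each $G-c_V$ contains one of them. Since $\Gamma(c'')$ is nowhere dense, successive shrinking gives a rational $V\subseteq V_1$ and subintervals $G_a'\subseteq G_a$ such that every $V\times G_a'$ misses $\Gamma(c'')$. This is a contradiction. So $Dc=0$, and the proof is complete.
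\end{proof}

\section{Fibre products and Weil functors}\label{sec:cat}

In this section, we prove Theorem~C. The constructions follow \cite{AHW}, with tidying replaced by the operation below. Let $\mathbf A$ be the full subcategory of superspaces that are locally isomorphic to asymptotically tidy embedded superspaces. Its objects are regular, and it contains the locally finitely generated superspaces of \cite{AHW}. For an embedded superspace $Z$, let $Z^\flat\subseteq Z$ be defined by the sheaf of negligible sections.

\begin{Prop}[Asymptotic tidying]\label{prop:coref}
The superspace $Z^\flat$ is asymptotically tidy, and every morphism $T\to Z$ with $T\in\mathbf A$ factors uniquely through it.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $Z^\flat_0=Z_0$. If $(z_j,\nu_j,\rho_j)$ is a probe of $Z$, then so is $(z_j,\rho_j^{-1/2}\nu_j,\rho_j^{1/2})$. Hence $\nu_j(J_{z_j}u)=o(\rho_j^{1/2})$ for negligible $u$, so that $(z_j,\nu_j,\rho_j^{1/2})$ is a probe of $Z^\flat$. Sections negligible for $Z^\flat$ are therefore negligible for $Z$. This proves the first assertion, and the second follows from Corollary~\ref{cor:funct}.
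\end{proof}

\begin{proof}[Proof of Theorem~C]
Stability under Weil thickenings is Lemma~\ref{lem:weil}. The point is a terminal object, so it suffices to construct fibre products $X\times_SX'$. By the usual gluing argument, we may assume that all three superspaces are embedded. In the product of the ambient superdomains of $X$ and $X'$, let $Z$ be defined by the ideals of $X$ and $X'$ and by the differences of representatives of the coordinates of the two morphisms to $S$. By Theorem~A, for $T\in\mathbf A$, morphisms $T\to Z$ are the same as pairs $T\to X$, $T\to X'$ that agree on $S$. So $Z^\flat$ is the fibre product.

Now let $\K=\R$, and let $(e_i)$ be a homogeneous basis of $A$ consisting of $1$ and nilpotents. First take $S$ to be a point and $X$ embedded in a superdomain $U$. Expand the coordinates of a morphism $T\times\Spec A\to U$ in the basis $(e_i)$. By Lemma~\ref{lem:weil} and Theorem~A, this identifies $\Hom(T\times\Spec A,U)$ with $\Hom(T,V)$ for a superdomain $V$, naturally in $T\in\mathbf A$.

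Let $\pi:V\times\Spec A\to U$ be the universal morphism. Let $Z\subseteq V$ be defined by the $e_i$-components of the $\pi^\sharp g$, for $g$ in the ideal sheaf of $X$. A morphism $T\to V$ factors through $Z$ if and only if the corresponding morphism $T\times\Spec A\to U$ factors through $X$. So $Z^\flat$ represents the functor. Since $T\times\Spec A$ and $T$ have the same underlying space, open covers of $X$ induce covers by open subfunctors. The local solutions therefore glue to an object $T^AX$, for any $X\in\mathbf A$.

For general $S$, the functor is represented by $T^AX\times_{T^AS}S$, where $S\to T^AS$ corresponds to the projection $S\times\Spec A\to S$.
\end{proof}

\end{document}
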